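\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}

\begin{document}

\title[Exact conditions for the persistence of periodic solutions]
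{Necessary and sufficient conditions for the persistence of periodic
solutions of higher order perturbed differential systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the terms $g_0,\dots,g_k$ of a $\C^{k+1}$ function
\[
g(z,\e)=\sum_{i=0}^k\e^ig_i(z)+\CO(\e^{k+1})
\]
force a branch of zeros, whatever the remainder is. We give a necessary and
sufficient condition for a continuous branch of simple zeros. For smooth $g_i$
we give another one for a connected branch of zeros along a prescribed Puiseux
curve. No nondegeneracy is assumed. The second result rests on a converse of
the Leray--Schauder continuation principle, in which a branch that is not
protected by the degree is cut by a $\C^{k+1}$ remainder. Both criteria carry
over to the bifurcation functions of the Lyapunov--Schmidt reduction and to
periodic solutions of perturbed differential systems. They extend a theorem of
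C\^andido, Llibre and Novaes, whose borderline case we show to be false.
\end{abstract}

\maketitle

\section{Introduction}

We study two related problems. The first concerns the zeros of a function with
values in $\R^n$,
\begin{equation}\label{g}
g(z,\e)=\sum_{i=0}^k\e^ig_i(z)+\CO(\e^{k+1}),\qquad z\in\Omega\subset\R^n .
\end{equation}
The second concerns the $T$-periodic solutions of a $T$-periodic system
\begin{equation}\label{ode}
x'=F(t,x,\e)=\sum_{i=0}^k\e^iF_i(t,x)+\CO(\e^{k+1}).
\end{equation}
In both the terms of order at most $k$ are known and the remainder is not. We
ask exactly when the known terms force a branch of solutions. Theorems
\ref{TA} and \ref{TB} answer this for \eqref{g}, and Theorem \ref{TC} for
\eqref{ode}.

\smallskip

When $g_0$ vanishes on a manifold and is nondegenerate across it, the
Lyapunov--Schmidt reduction leads to bifurcation functions $f_1,\dots,f_k$, see
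\cite{BFL,GLWZ,CLN}. Write $\CF^k=\sum_{i=1}^k\e^if_i$, let $f_r$ be the first
nonzero term, and let $a_\e$ be a zero of $\CF^k(\cdot,\e)$ with
\begin{equation}\label{iv}
|\p_\al\CF^k(a_\e,\e)v|\geq P_0|\e|^l|v|\quad\text{for all } v .
\end{equation}
Theorems A and B of C\^andido, Llibre and Novaes \cite{CLN} state that this
zero persists, with error $\CO(\e^{k+1-l})$, if $l\le(k+r+1)/2$. This is true
for $l<(k+r+1)/2$, but we shall see that it fails in the case of equality.

\smallskip

Persistence is described in \cite{CLN} as the existence of a continuous branch
of simple zeros. Theorem \ref{TA} characterizes this property in the class
$\C^{k+1}$, with no further hypothesis. The exact condition is an inequality
like \eqref{iv}, with $l=k$, on components of sublevel sets. In particular the
whole range $l\le k$ becomes available (Corollary \ref{c2}).

\smallskip

If the zeros need not be simple, the natural tool is the Brouwer degree. It
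gives sufficient conditions in \cite{LNT}, in \cite[Lemma 4]{CLN} and, for
continuous systems, in \cite{NS}. Theorem \ref{TB} gives a weaker degree
condition than that of \cite{CLN} and proves that it is also necessary. For
remainders which are only continuous the necessity follows from Hopf's extension
theorem, as in the work on robust zeros \cite{FRZ,FK}. For $\C^{k+1}$ functions
that argument is not available: in section \ref{ex} we exhibit zeros of total
degree zero which no $\C^{k+1}$ remainder removes. We prove that such zeros can
nevertheless be \emph{disconnected}. As $\e$ decreases, a suitable remainder
leads them through a sequence of folds, after which none of the zeros present is
connected to an initial one. This is the main point of the paper.

\smallskip

Let us mention other related work. Refinements of Tougeron's implicit function
theorem \cite{BeK,St} give sufficient conditions of Newton type. Versal
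families of averaged functions are treated in \cite{PJN,Pe}, and the stability
of a given branch in \cite{CN}. Kuo's criterion \cite{Ku} and its relative
version \cite{BK} decide when a jet determines the topology of the whole zero
set. Theorem \ref{TA} is an analogue for a single branch, and our remainders
are sums of bumps, as is usual in that theory. For bifurcation from a trivial
branch, the linear parts which force bifurcation for every nonlinearity were
characterized by Ize \cite{Iz}. We do not know of an earlier converse, with
control of the derivatives of the perturbation, of the continuation principle
of \cite{LS}.

\smallskip

The results are stated in section \ref{mr} and proved in sections \ref{pA},
\ref{pB} and \ref{pC}. Section \ref{ex} contains the examples, and the Appendix
lists the classical theorems that we use.

\section{Statements of the main results}\label{mr}

We take $\e>0$; negative values are treated by changing the sign of $\e$. Let
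$\Omega\subset\R^n$ be open, let $k\ge1$, and put
\[
G(z,\e)=\sum_{i=0}^k\e^ig_i(z),\qquad G_c=G+\e^{k+1}c\quad(c\in\R^n).
\]
A \emph{completion} of $G$ is a function $g=G+\e^{k+1}R$ with $R$ continuous on
$\Omega\times(-\e_0,\e_0)$ for some $\e_0>0$. By Taylor's formula every
$\C^{k+1}$ function of the form \eqref{g} is a completion, and it satisfies
\begin{equation}\label{dz}
\p_z(g-G)=o(\e^k)\quad\text{locally uniformly in } z .
\end{equation}
Our only standing assumption is that $G$ has a completion of class $\C^{k+1}$.
This holds if the $g_i$ are $\C^{k+1}$, and it implies that $g_i$ is
$\C^{k+1-i}$.

Let $h(z,\e)$ be continuous and fix $\e$. A \emph{well of height} $\rho$ of $h$
is a connected component $W$ of $\{z\in\Omega:|h(z,\e)|<\rho\}$ with compact
closure in $\Omega$. Thus $|h|=\rho$ on $\p W$. The well is \emph{essential} if
the Brouwer degree $d_B(h(\cdot,\e),W,0)$ is not zero. It is
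\emph{$\eta$-regular} if $\rho=\eta\e^{k+1}$ and
\begin{equation}\label{reg}
|\p_zh(z,\e)v|\ge\eta\,\e^k|v|\quad\text{for all } z\in W,\ v\in\R^n .
\end{equation}

\subsection{Persistence of zeros}

A \emph{simple branch} of $g$ at $z^*\in\Omega$ is a continuous curve
$\chi(\e)$, $0<\e\le\e_1$, such that $g(\chi(\e),\e)=0$,
$\det\p_zg(\chi(\e),\e)\ne0$, and $\chi(\e)\to z^*$ as $\e\to0$. Consider the
following condition on $G$.

\begin{itemize}
\item[(S)] For each $c\in\R^n$ there are $\eta>0$ and a continuous curve
$b_\e\to z^*$ of zeros of $G_c$ such that $b_\e$ lies in an $\eta$-regular well
of $G_c$ for all small $\e$.
\end{itemize}

\begin{mtheorem}\label{TA}
Every $\C^{k+1}$ completion of $G$ has a simple branch at $z^*$ if and only if
{\rm(S)} holds.

In that case let $g=G+\e^{k+1}R$ be such a completion and let $c=R(z^*,0)$. For
small $\e$ the well given by {\rm(S)} contains exactly one zero $\chi(\e)$ of
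$g$, and $\chi$ is a simple branch. If \eqref{reg} holds on these wells with
$\e^l$, $l\le k$, in place of $\e^k$, then $|\chi(\e)-b_\e|=o(\e^{k+1-l})$.
\end{mtheorem}

The proof is given in section \ref{pA}.

\smallskip

Now fix $s>0$ and points $a_\e$ in a compact subset of $\Omega$. Our second
condition is the following.

\begin{itemize}
\item[(D)] For each $c\in\R^n$ there are $K,\eta>0$ such that, for all small
$\e$, the ball $B(a_\e,K\e^s)$ contains an essential well of $G_c$ of height
$\eta\e^{k+1}$.
\end{itemize}

We call $(a_\e,s)$ \emph{algebraic} if $s$ is rational and $a_\e$ is a
polynomial in a positive rational power of $\e$. In this case put
\[
\CT_K=\{(z,\e):\ \e\ge0,\ |z-a_\e|\le K\e^s\}.
\]
A \emph{connected branch} of $g$ is a compact connected set of zeros of $g$
which lies in some $\CT_K$ and contains $(a_0,0)$ and at least one other point.

\begin{mtheorem}\label{TB}
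The following statements hold.
\begin{itemize}
\item[$(a)$] Condition {\rm(D)} holds if and only if every completion of $G$
has, for all small $\e$, a zero $z(\e)=a_\e+\CO(\e^s)$.
\item[$(b)$] Let the $g_i$ be $\C^\infty$ and let $(a_\e,s)$ be algebraic. If
{\rm(D)} holds, then every completion of $G$ has a connected branch. If
{\rm(D)} fails, then some completion of class $\C^{k+1}$ has none.
\end{itemize}
\end{mtheorem}

The same method shows that a branch which is forced by the full Taylor series
is detected by the degree at a finite order.

\begin{corollary}\label{c1}
Let $g$ be $\C^\infty$ and let $(a_\e,s)$ be algebraic. Every $\C^\infty$
function with the same Taylor series in $\e$ as $g$ has a connected branch if
and only if the truncation of $g$ at some order $k$ satisfies {\rm(D)}.
\end{corollary}

Theorem \ref{TB} and Corollary \ref{c1} are proved in section \ref{pB}. The
converse in $(a)$ is false if only $\C^{k+1}$ completions are admitted (see
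section \ref{ex}). We do not characterize the mere existence of a zero for each
$\e$ in that class.

\subsection{The Lyapunov--Schmidt reduction}

Let $\pi$ and $\pi^\perp$ be the projections of $\R^m\times\R^{n-m}$ onto its
factors. Let $V\subset\R^m$ be open and bounded, and let
$\CZ=\{z_\al=(\al,\be(\al)):\al\in\ov V\}\subset\Omega$ with $\be$ of class
$\C^{k+1}$. The setting of \cite{CLN} is:

\begin{itemize}
\item[(H)] $g_0$ vanishes on $\CZ$, and the lower right $(n-m)\times(n-m)$
block of $Dg_0$ is invertible on $\CZ$.
\end{itemize}

For a $\C^{k+1}$ completion $g$, the equation $\pi^\perp g=0$ is solved near
$\CZ$ by $z=(\al,\ov\be(\al,\e))$. The \emph{reduced function}
$f(\al,\e)=\pi g(\al,\ov\be(\al,\e),\e)$ is $\C^{k+1}$. Its Taylor polynomial
$\CF^k=\sum_{i=1}^k\e^if_i$ depends only on $G$, and the $f_i$ are the
bifurcation functions. Conditions (S) and (D) make sense for $\CF^k$ on $V$.

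\begin{corollary}\label{c2}
Assume {\rm(H)}, let $\al^*\in V$, and let $a_\e$ lie in a compact subset of
$V$.
\begin{itemize}
\item[$(a)$] Every $\C^{k+1}$ completion of $G$ has a simple branch at
$z_{\al^*}$ if and only if $\CF^k$ satisfies {\rm(S)} at $\al^*$.
\item[$(b)$] If $\CF^k$ satisfies {\rm(D)}, then every $\C^{k+1}$ completion of
$G$ has, for all small $\e$, a zero $z$ with
\begin{equation}\label{est}
|\pi z-a_\e|=\CO(\e^s),\qquad |\pi^\perp z-\be(\pi z)|=\CO(\e).
\end{equation}
If the $g_i$ are $\C^\infty$ and $(a_\e,s)$ is algebraic, then $\CF^k$
satisfies {\rm(D)} if and only if every such completion has a nontrivial
continuum of zeros through $(z_{a_0},0)$ on which \eqref{est} holds.
\item[$(c)$] Let $\CF^k(a_\e,\e)=0$, $P_0>0$ and $l\le k$. Suppose that, for
each $M>0$ and all small $\e$,
\[
|\p_\al\CF^k(\al,\e)v|\ge P_0\e^l|v|\quad\text{for all } v\in\R^m
\]
on the component of $\{\al:|\CF^k(\al,\e)|<M\e^{k+1}\}$ that contains $a_\e$.
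Then every $\C^{k+1}$ completion of $G$ has simple zeros satisfying \eqref{est}
with $s=k+1-l$. They depend continuously on $\e$ if $a_\e$ does. For
$l<(k+r+1)/2$ the hypothesis follows, with $P_0/2$, from \eqref{iv} alone.
\end{itemize}
\end{corollary}

The last assertion recovers \cite[Theorem A]{CLN} in the range where it is
valid. We keep $a_\e$ away from $\p V$ because a ball around $a_\e$ must lie in
$V$, as it must in the proof given there.

If $f_r$ is analytic and $\al^*$ is an isolated zero of it, the
\L ojasiewicz inequality shows that all the zeros of $f$ near $\al^*$ are
$\al^*+\CO(\e^s)$ for some rational $s>0$. Then $(b)$, with $a_\e=\al^*$, covers
all the continua of zeros which bifurcate from $z_{\al^*}$.

\subsection{Continuation of periodic solutions}

Let $F$ in \eqref{ode} be $\C^{k+1}$ and let $x(t,z,\e)$ be the solution with
$x(0,z,\e)=z$. Suppose that it is defined on $[0,T]$ for $z\in\Omega$ and $|\e|$
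small. Let $G$ be the Taylor polynomial of order $k$ in $\e$ of the
displacement $x(T,z,\e)-z$. It depends only on $F_0,\dots,F_k$, and is computed
in \cite[Lemma 5]{CLN}. A \emph{completion of the system} is any $T$-periodic
$\C^{k+1}$ system with the same $F_0,\dots,F_k$. Its simple and connected
branches of $T$-periodic solutions are those of its displacement function.

\begin{mtheorem}\label{TC}
The following statements hold.
\begin{itemize}
\item[$(a)$] Every completion of \eqref{ode} has a simple branch of
$T$-periodic solutions at $z^*$ if and only if $G$ satisfies {\rm(S)}.
\item[$(b)$] If $G$ satisfies {\rm(D)}, then every completion of \eqref{ode}
has, for all small $\e$, a $T$-periodic solution with initial condition
$a_\e+\CO(\e^s)$. If the $F_i$ are $\C^\infty$ and $(a_\e,s)$ is algebraic,
then {\rm(D)} holds if and only if every completion of \eqref{ode} has a
connected branch of $T$-periodic solutions.
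\item[$(c)$] Under {\rm(H)}, Corollary \ref{c2} remains true with the
displacement functions of the completions of \eqref{ode} in place of the
completions of $G$.
\end{itemize}
\end{mtheorem}

Corollary \ref{c2} and Theorem \ref{TC} are proved in section \ref{pC}. In
\cite{CLN} the displacement is multiplied by the inverse of a fundamental
matrix $Y(T,z)$. If $F_0$ is $\C^{k+2}$, this factor gives a bijection between
$\C^{k+1}$ completions which preserves the zeros and their simplicity. So
Theorem \ref{TC} also holds with that normalization.

\section{Proof of Theorem \ref{TA}}\label{pA}

For $p\ge1$ and $0<\de\le1$, let $\CE_p(\de)$ be the set of $\C^\infty$ maps
$E:\R^n\times\R\to\R^n$ which vanish for $\e$ outside a compact subset of
$(0,\de)$ and whose derivatives of orders $0,\dots,p$ have norm at most $\de$.
They satisfy
\begin{equation}\label{small}
|E|\le\de\,\e^p,\qquad \|\p_zE\|\le\de\,\e^{p-1}.
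\end{equation}
A sequence $E_j\in\CE_p(\de_j)$ is \emph{separated} if $\de_{j+1}\le\de_j/2$
and $E_j=0$ for $\e\le\de_{j+1}$. Its sum converges in $\C^p$ and is $o(\e^p)$.

\begin{lemma}\label{l1}
Let $h$ and $E$ be $\C^1$. Let $b_\e$, for $\e$ in an interval, be a continuous
curve of zeros of $h$ lying in $\eta$-regular wells $W_\e$. Then
$W_\e\subset B(b_\e,\e)$. If moreover $|E|\le\eta\e^{k+1}/2$ and
$\|\p_zE\|\le\eta\e^k/2$ on $W_\e$, then $h+E$ has exactly one zero in $W_\e$.
This zero is continuous in $\e$ and lies in an $(\eta/2)$-regular well of
$h+E$.
\end{lemma}

\begin{proof}
The map $h(\cdot,\e):W_\e\to B(0,\eta\e^{k+1})$ is a proper local
diffeomorphism, hence a covering of a ball, hence a diffeomorphism. Its inverse
$\psi_\e$ has Lipschitz constant $1/(\eta\e^k)$, so $W_\e\subset B(b_\e,\e)$.

The map $y\mapsto-E(\psi_\e(y),\e)$ is a contraction of $B(0,\eta\e^{k+1})$
into the closed ball of half the radius. If $y_\e$ is its fixed point, then
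$\chi(\e)=\psi_\e(y_\e)$ is the only zero of $h+E$ in $W_\e$. We have
$|h+E|\ge\eta\e^{k+1}/2$ on $\p W_\e$ and
$|\p_z(h+E)v|\ge\eta\e^k|v|/2$ on $W_\e$. This gives the $(\eta/2)$-regular
well.

Finally, $\bigcup_\e W_\e\times\{\e\}$ is relatively open. Indeed, a point of
$W_{\e_0}$ is joined to $b_{\e_0}$ by a path in $W_{\e_0}$. For $\e$ near
$\e_0$, a small connected neighborhood of this path contains $b_\e$ and lies in
$\{|h(\cdot,\e)|<\eta\e^{k+1}\}$. So, by uniqueness, $\chi$ coincides locally
with the curve given by the Implicit Function Theorem.
\end{proof}

Fix an open ball $B$ centered at $z^*$ with $\ov B\subset\Omega$. We say that a
point $(b,t)$, $t>0$, \emph{continues} for $h$ if there is a continuous curve
$(0,t]\to B$ of simple zeros of $h$ which takes the value $b$ at $t$. Such a
curve is unique on every interval $[t',t]$. Hence, if $(b,t)$ does not
continue, the curve already fails to exist on some $[t',t]$ with $t'>0$.

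\begin{lemma}\label{l2}
Let $h$ be $\C^1$ and suppose that $(b,\de)$ continues for $h+E$ for every
$E\in\CE_{k+1}(\de)$. Let $b_\e$ be its continuation for $h$. Then there is
$\eta>0$ such that $b_\e$ lies in an $\eta$-regular well of $h$ for all
$\e<\de/2$.
\end{lemma}

\begin{proof}
Fix $\e_0<\de/2$, and let $z(E)$ be the value at $\e_0$ of the continuation for
$h+E$. By uniqueness and the Implicit Function Theorem on $[\e_0,\de]$, the map
$E\mapsto z(E)$ is continuous in the $\C^1$ norm.

Take a smooth function $\theta$ with compact support in $(1/2,2)$ and
$\theta(1)=1$. Take a smooth compactly supported $\phi:\R^n\to\R^n$ equal to
the identity near $0$. For $y,w\in\R^n$ and a matrix $A$ put
\[
E_{y,A,w}(z,\e)=-\theta\Big(\frac{\e}{\e_0}\Big)
\Big(y+\e_0A\,\phi\Big(\frac{z-w}{\e_0}\Big)\Big).
\]
If $|y|\le2\eta\e_0^{k+1}$ and $\|A\|\le\eta\e_0^k$, the derivatives of order
$j\le k+1$ of this map are at most $C\eta\e_0^{k+1-j}$, with $C$ independent of
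$\e_0$. So it belongs to $\CE_{k+1}(\de)$ for $\eta=\de/C$.

The map $\psi(y)=z(E_{y,0,0})$ is a continuous right inverse of $h(\cdot,\e_0)$
on $B(0,2\eta\e_0^{k+1})$, and $\p_zh$ is invertible at its values. So $\psi$
is open. The set $W=\psi(B(0,\eta\e_0^{k+1}))$ is open and connected, contains
$b_{\e_0}$, and $|h|=\eta\e_0^{k+1}$ on $\p W$. Thus $W$ is a well.

Suppose that $|\p_zh(w,\e_0)v|<\eta\e_0^k$ for some $w=\psi(y)\in W$ and some
unit vector $v$. Put $A=(\p_zh(w,\e_0)v)v^{\top}$. For each $\tau\in[0,1]$ the
point $w$ is a zero of $h+E_{y,\tau A,w}$ at $\e_0$. The set of $\tau$ with
$z(E_{y,\tau A,w})=w$ contains $0$. It is closed by continuity, and open by the
local uniqueness of simple zeros. So $w$ is a simple zero for $\tau=1$. This
contradicts $(\p_zh(w,\e_0)-A)v=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
Assume (S) and let $c=R(z^*,0)$. On $B(b_\e,\e)$ the function $E=g-G_c$ is
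$o(\e^{k+1})$, and $\p_zE=o(\e^k)$ by \eqref{dz}. Lemma \ref{l1} gives the
simple branch $\chi(\e)=\psi_\e(y_\e)$, with $y_\e=o(\e^{k+1})$. If
\eqref{reg} holds with $\e^l$, then $\psi_\e$ has Lipschitz constant
$\CO(\e^{-l})$, and the estimate follows.

Now suppose that (S) fails for some $c$. Let $h=G+\e^{k+1}R$ be a $\C^{k+1}$
completion. Adding a constant to $R$, we may assume that $R(z^*,0)=c$. By Lemma
\ref{l1} with $E=G_c-h$,
\begin{itemize}
\item[$(*)$] there is no $\eta>0$ for which $h$ has a continuous curve of zeros
tending to $z^*$ and lying in $\eta$-regular wells of $h$.
\end{itemize}

Consider the points $(b,1/i)$, where $i$ is a positive integer and $b\in B$ is
a simple zero of $h(\cdot,1/i)$. If there are none, $h$ has no simple branch.
Otherwise list them, with repetitions if necessary, as $q_1,q_2,\dots$. We
construct a separated sequence $E_j\in\CE_{k+1}(\de_j)$. Each $\de_j$ will be
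of the form $1/i$ and not larger than the second coordinate of $q_j$. Put
$h_j=h+E_1+\dots+E_{j-1}$, so that $h_j=h$ for $\e\le\de_j$. Given $h_j$ and
$\de_j$, there are two cases.

\smallskip

\emph{Case 1: $q_j$ does not continue for $h_j+E$ for some
$E\in\CE_{k+1}(\de_j)$.} Take $E_j=E$. Take $\de_{j+1}$ below the support of
$E$, and so small that the continuation already fails above the level
$\de_{j+1}$.

\smallskip

\emph{Case 2: there is no such $E$.} Take $E_j=0$. By Lemma \ref{l2}, the
continuation $b_\e$ of $q_j$ for $h_j$ lies in $\eta$-regular wells of $h$ for
$\e<\de_j/2$. By $(*)$ it does not tend to $z^*$. Take
$\de_{j+1}<\min(\eta,\de_j)/2$.

\smallskip

The function $g=h+\sum_jE_j$ is a $\C^{k+1}$ completion of $G$. In Case 1,
$q_j$ does not continue for $g$. In Case 2, by \eqref{small} and Lemma
\ref{l1}, the continuation of $q_j$ for $g$ stays within distance $\e$ of
$b_\e$, so it does not tend to $z^*$. But $g(\cdot,\de_i)=h(\cdot,\de_i)$ for
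all $i$. So a simple branch of $g$ at $z^*$ would be, for small $\e$, the
continuation of some $q_j$. Hence $g$ has no such branch.
\end{proof}

\section{Proof of Theorem \ref{TB} and Corollary \ref{c1}}\label{pB}

We shall often use the following consequence of the homotopy invariance and the
additivity of the degree.
\begin{itemize}
\item[(W)] Fix $\e$, and let $U$ be open with compact closure in $\Omega$.
Suppose that $|h|\ge\rho$ on $\p U$, that $d_B(h,U,0)\ne0$, and that
$|\wt h-h|\le\rho/2$ on $\ov U$. Then $U$ contains an essential well of $\wt h$
of any prescribed height at most $\rho/2$.
\end{itemize}

To avoid boundaries we double the ball. Write the points of $\s^n$ as
$u=(\zeta,u_{n+1})$. Given $h$, $p$ and $K$, define
\begin{equation}\label{hat}
\widehat h_\e:\s^n\to\R^n,\qquad
\widehat h_\e(u)=\e^{-p}h(a_\e+2K\e^s\zeta,\e).
\end{equation}

\begin{lemma}\label{l3}
If $B(a_\e,2K\e^s)$ contains no essential well of $h$ of height $\eta\e^p$,
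then $\widehat h_\e$ has degree zero on each component of
$\{|\widehat h_\e|<\eta\}$.
\end{lemma}

\begin{proof}
A component which meets the equator is invariant under the reflection
$u_{n+1}\mapsto-u_{n+1}$. This reflection preserves $\widehat h_\e$ and
reverses the orientation, so the degree is zero. Any other component is a copy
of a well contained in the ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TB}$(a)$]
Assume (D) and let $g=G+\e^{k+1}R$ be a completion. Suppose that, along some
sequence $\e_j\to0$, the distance from $a_\e$ to the zeros of $g(\cdot,\e)$
divided by $\e^s$ tends to infinity. We may assume that $a_{\e_j}\to z'$. For
$c=R(z',0)$ we have $g-G_c=o(\e_j^{k+1})$ on the wells given by (D). By (W)
these wells contain zeros of $g$, a contradiction.

Suppose that (D) fails for $c$, and let $h=G_c$ and $p=k+1$. There is a sequence
$\e_j\to0$, with $\e_{j+1}<\e_j/4$, such that the ball
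$B_j=B(a_{\e_j},2j\e_j^s)$ has its closure in $\Omega$ and contains no
essential well of height $\e_j^{k+1}/j$. Apply Lemma \ref{l3} with $K=j$ and
then Hopf's theorem (A1). We can replace $\widehat h_{\e_j}$, on the set where
its norm is less than $1/j$, by a map of norm $1/j$, keeping it continuous.
Restrict the difference to the upper hemisphere and extend it radially. This
gives a continuous $R_j:\R^n\to\R^n$, with $|R_j|\le2/j$, such that
$G_c(\cdot,\e_j)+\e_j^{k+1}R_j$ has no zeros in $B_j$.

Take continuous $\theta_j:\R\to[0,1]$ supported in $(\e_j/2,2\e_j)$, with
$\theta_j(\e_j)=1$. Then $R=c+\sum_j\theta_j(\e)R_j(z)$ is continuous, and
$G+\e^{k+1}R$ has no family of zeros $a_\e+\CO(\e^s)$.
\end{proof}

The converse in Theorem \ref{TB}$(b)$ takes four steps. We first solve a
combinatorial model of the problem. We then realize the solution by a path of
polynomial perturbations. Next we show that this path can be traversed slowly
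as $\e$ varies. Finally we build the remainder.

\subsection{A combinatorial lemma}

A \emph{signed set} is a finite set whose points carry signs $\pm1$. A
\emph{move} from a signed set $X$ to a signed set $Y$ is a sign preserving
bijection $\sigma:X\setminus Q\to Y$, where $Q$ is either empty or a pair of
points of opposite signs. Its \emph{diagram} is the graph on $X\sqcup Y$ which
joins $x$ to $\sigma(x)$ and joins the two points of $Q$. These are special
Brauer diagrams \cite{Br}. They describe what happens to the zeros of a map
when at most one fold is crossed.

A \emph{network} is a finite connected graph, loops and multiple edges being
allowed, with a signed set $X_v$ at each vertex $v$ and a move from one end to
the other on each edge. Its \emph{total graph} is the union of all the diagrams
on $\bigsqcup_vX_v$. The \emph{charge} of a component of the total graph is the
sum of the signs of its points in $X_v$. It does not depend on $v$.

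A walk may traverse the edges in both directions. Its \emph{stack} is obtained
by taking a new copy of $X_v$ at each visit to a vertex $v$, and joining
consecutive copies by the corresponding diagram. The walk \emph{cuts} if no
component of its stack meets both the first and the last copy. Any extension of
a cutting walk cuts. Two walks have \emph{the same effect} if their stacks
connect the same points of the first and last copies. Replacing a part of a
cutting walk by a walk with the same effect gives a cutting walk.

\begin{lemma}\label{l4}
If all the charges of a network are zero, then some walk cuts.
\end{lemma}

\begin{proof}
We use induction on the maximum of the cardinalities $|X_v|$ and, for a fixed
maximum, on the number of vertices where it is attained. Let $v$ be such a
vertex.

Suppose that an edge with $Q=\emptyset$ joins $v$ to another vertex. Contract
it, identifying the two signed sets. The charges do not change, and a cutting
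walk of the new network lifts to the old one. So we may assume that each edge at
$v$ which is not a loop is a move from $X_v$ with $Q\ne\emptyset$.

The loops at $v$ generate a group $H$ of sign preserving permutations of $X_v$.
If there are no other edges at $v$, the components of the total graph are the
orbits of $H$. An orbit has nonzero charge, so $X_v=\emptyset$ and the trivial
walk cuts.

Otherwise, replace each edge $\sigma$ at $v$ which is not a loop by the
parallel edges $\sigma\gamma$, $\gamma\in H$, and erase the loops at $v$. Each
new edge has the effect of an old walk. The components of the total graph do
not change. To see this we must connect $x\in X_v$ with $\gamma x$ by new
edges. If some new move $\sigma$ is defined at $x$, use
$\sigma(x)=(\sigma\gamma^{-1})(\gamma x)$. If not, $x$ lies in the intersection
of all the pairs $Q$ at $v$. This set is $H$-invariant and has at most one
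point of each sign, so $\gamma x=x$.

Let $\sigma_i:X_v\setminus Q_i\to X_{w_i}$ be the edges at $v$. Remove $v$ and
these edges. For each $i<j$ add a \emph{bypass} from $w_i$ to $w_j$ with the
effect of the walk $w_i,v,w_j$. Identifying $X_{w_i}$ with $X_v\setminus Q_i$
and $X_{w_j}$ with $X_v\setminus Q_j$, it is defined as follows.
\begin{itemize}
\item If $Q_i=Q_j$, it is an edge carrying the identity.
\item If $Q_i=\{a,b\}$ and $Q_j=\{b,c\}$ with $a\ne c$, it is an edge carrying
the bijection which sends $c$ to $a$ and fixes the other points.
\item If $Q_i\cap Q_j=\emptyset$, it consists of a new vertex $u$, with
$X_u=X_v\setminus(Q_i\cup Q_j)$, and the two obvious moves to $X_u$.
\end{itemize}
The result is a network which is smaller in the sense of the induction.

We claim that points outside $X_v$ which were connected in the total graph are
still connected. The bypasses connect all the images $\sigma_i(x)$ of a point
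$x\in X_v$. If $x$ has an image, let $[x]$ be the new component containing its
images. Consider a pair $Q_i=\{a,b\}$.

Suppose first that $a$ and $b$ both have images. If some $Q_j$ is disjoint from
$Q_i$, the bypass joins $\sigma_j(a)$ to $\sigma_j(b)$, so $[a]=[b]$. If not,
there are pairs $Q_j=\{b,c\}$ and $Q_{j'}=\{a,e\}$ with $c\ne a$ and $e\ne b$.
They are disjoint, because $a,c$ have one sign and $b,e$ the other. Hence
$[b]=[c]$, by the case just treated. Also $[a]=[c]$, by the bypass between
$w_i$ and $w_j$. So again $[a]=[b]$.

Suppose next that $b$ has no image. Then $b$ lies in every pair. Any two
distinct partners $a,c$ of $b$ have images, and $[a]=[c]$ by their bypass.

Thus a simple path of the old total graph which enters $X_v$ at $x$ and next
leaves it at $x'$ satisfies $[x]=[x']$. This proves the claim. So each new
component meets $X_{w_1}$ in a union of traces of old components, and its
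charge is zero.

By induction the new network has a cutting walk. Extend it so that it begins
and ends at old vertices. A turn $w_i,u,w_i$ at a new vertex has the same
effect as $w_i,u,w_j,u,w_i$. So we may assume that the walk only crosses whole
bypasses. Replacing each crossing by the corresponding passage through $v$
gives a cutting walk of the old network.
\end{proof}

\subsection{A cutting path of perturbations}

Write a polynomial map $\R^{n+1}\to\R^n$ of degree at most $3$ as $\la=(y,q)$,
where $y$ is its constant term and $q$ is the rest. These maps form a Euclidean
space $\R^d$. Let $\Lambda$ be its open ball of radius $\eta$ centered at $0$.
Given maps $\Phi_\e:\s^n\to\R^n$ and an integer $N$, put
\[
\Phi_{\e,\la}=\Phi_\e+y+\e^Nq .
\]

\begin{lemma}\label{l5}
Let $\Phi_\e$, $\e>0$, be a semialgebraic family of polynomial maps. Suppose
that, for $\e$ in a sequence $\e_j\to0$, the degree of $\Phi_\e$ is zero on
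each component of $\{|\Phi_\e|<\eta\}$. Then there are $\e_*>0$ and a
continuous semialgebraic map $\la:[0,1]\times(0,\e_*)\to\Lambda$ such that
\[
Z=\{(u,\tau,\e):\Phi_{\e,\la(\tau,\e)}(u)=0\}
\]
is the disjoint union of relatively closed sets $Z_0$ and $Z_1$, with
$\tau\ne1$ on $Z_0$ and $\tau\ne0$ on $Z_1$.
\end{lemma}

\begin{proof}
For fixed $\e$, the set
$\CM=\{(u,\la)\in\s^n\times\Lambda:\Phi_{\e,\la}(u)=0\}$ is a manifold of
dimension $d$, because its equation can be solved for $y$. A degenerate zero is
a \emph{fold} if the kernel of the derivative is a line $\R v$ and the second
derivative evaluated at $(v,v)$ is not in the image of the derivative. Let
$\Sigma_\e\subset\Lambda$ be the set of $\la$ for which there is a degenerate
zero. Let $\Sigma'_\e$ be the set of $\la$ for which there are two degenerate
zeros, or one which is not a fold.

By varying $\la\in\R^d$ we can prescribe the $2$-jet of $\Phi_{\e,\la}$ at one
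point, or its $1$-jets at two distinct points. A degenerate zero at a given
point is a condition of codimension $n+1$, and one which is not a fold has
codimension at least $n+2$. Two degenerate zeros at two given points have
codimension $2n+2$. Therefore
\[
\dim\Sigma_\e\le d-1,\qquad \dim\Sigma'_\e\le d-2,
\]
and the set $\CM'\subset\CM$ of degenerate zeros which are not folds has
dimension at most $d-2$.

By (A3) there are a finite simplicial complex $\mathcal K$ and homeomorphisms
$H_\e:|\mathcal K|\to\ov\Lambda$, $0<\e<\e_*$, jointly continuous and
semialgebraic, such that $\Sigma_\e$, $\Sigma'_\e$ and $\p\Lambda$ are unions
of images of open simplices. We call \emph{chambers} the images of the open
$d$-simplices, and \emph{walls} the images of the open $(d-1)$-simplices that
lie in $\Lambda$. Each wall separates two chambers. Consider the dual graph,
with the chambers as vertices and the walls as edges. It is connected, since a
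closed set of dimension at most $d-2$ does not disconnect a connected
$d$-manifold. Embed it in $|\mathcal K|$ by segments joining barycenters.

\begin{claim}\label{cl1}
For each $\e$ the zeros of $\Phi_{\e,\la}$ make the dual graph into a network.
The zero set over a walk is homeomorphic to its stack.
\end{claim}

A chamber does not meet $\Sigma_\e$, so $\CM$ is a finite trivial covering over
it. The sheets, with the signs of the Jacobians, form the signed set. A point
$\la_0$ of a wall is not in $\Sigma'_\e$. Hence all its zeros are simple, except
possibly one fold. The simple zeros continue across the wall. Near a fold, the
Implicit Function Theorem and the Morse lemma with parameters reduce the
equation to $t^2=\mu(\la)$. Here $d\mu(\la_0)\ne0$, because $y$ enters
additively. Near $\la_0$ the set $\Sigma_\e=\{\mu=0\}$ coincides with the wall.
So there are two zeros of opposite signs near the fold on one side of the wall,
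and none on the other side. Thus the sheets meet over $\la_0$ according to a
move. This move is locally constant along the wall, hence constant. Claim
\ref{cl1} follows.

\begin{claim}\label{cl2}
For $\e=\e_j$ all the charges of this network are zero.
\end{claim}

Let $\CM^\circ$ be the part of $\CM$ over the chambers and the walls. The
projection $\CM\setminus\CM'\to\Lambda$ has finite fibers, so
$\dim(\CM\setminus\CM^\circ)\le d-2$. Take a component of the total graph. By
the local description above, the closure in $\CM^\circ$ of the union of its
sheets is open and closed in $\CM^\circ$. So it is the trace on $\CM^\circ$ of
a union $\CM_0$ of components of $\CM$.

By homotopy invariance, the degree of $\Phi_{\e,\la}$ around those of its zeros
which belong to $\CM_0$ does not depend on $\la\in\Lambda$. For $\la$ in a
chamber it is the charge. We compute it at $\la=0$. Each component $W$ of
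$\{|\Phi_\e|<\eta\}$ is mapped continuously into $\CM$ by
$u\mapsto(u,(-\Phi_\e(u),0))$. So the zeros of $\Phi_\e$ in $W$ belong either
all to $\CM_0$ or all to its complement. The charge is therefore a sum of
degrees of $\Phi_\e$ on such components $W$. This proves Claim \ref{cl2}.

\smallskip

The cardinalities of the signed sets are bounded independently of $\e$, since
they are finite fibers of a semialgebraic family. So only finitely many
networks occur, up to isomorphism over the dual graph. By Lemma \ref{l4}, one
and the same walk cuts for infinitely many $\e_j$. Parametrize it by a
piecewise linear map $\xi:[0,1]\to|\mathcal K|$, and put
$\la(\tau,\e)=H_\e(\xi(\tau))$.

Reduce $\e_*$ so that $Z$, together with its subsets $\{\tau=0\}$ and
$\{\tau=1\}$, is trivial over $(0,\e_*)$. In some fiber no component meets both
subsets. Hence no component of $Z$ meets both. Let $Z_0$ be the union of the
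components which meet $\{\tau=0\}$, and let $Z_1=Z\setminus Z_0$.
\end{proof}

\subsection{Slow traversal of the path}

The path $\la(\cdot,\e)$ may have to pass through very thin chambers, which
move with $\e$. The next lemma deals with this difficulty. Put
$\CL=\e\,\p/\p\e$.

\begin{lemma}\label{l6}
Let $\la:[0,1]\times(0,\e_*)\to\R^d$ be bounded, continuous and semialgebraic,
and let $p\ge1$ and $\eta>0$. There are arbitrarily small $0<\e'<\e''$ and a
continuous function $\tau:(0,2\e'']\to[0,1]$, with $\tau(\e')=0$ and
$\tau(\e'')=1$, such that $\ell(\e)=\la(\tau(\e),\e)$ is $\C^p$ and
$|\CL^i\ell|\le\eta$ for $1\le i\le p$.
\end{lemma}

\begin{proof}
We reduce $\e_*$ whenever necessary. Apply (A5) with order $p+1$. The maps
$\varphi(t,\e)$ obtained are uniformly Lipschitz in $t$, so they extend to
$t\in[0,1]$, and for each $\e$ their images cover $[0,1]$. By semialgebraic
choice there are finitely many subintervals of $[0,1]$, with endpoints
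semialgebraic in $\e$, along which these maps lead consecutively from $0$ to
$1$. Subdivide them along the finitely many curves $t=t(\e)$ outside which all
the maps involved are jointly $\C^{p+1}$. Rescale each piece affinely to
$[0,1]$; this does not increase the derivatives in $t$.

We obtain continuous semialgebraic maps
$\varphi_1,\dots,\varphi_J:[0,1]\times(0,\e_*)\to[0,1]$ with
\[
\varphi_1(0,\e)=0,\qquad \varphi_\nu(1,\e)=\varphi_{\nu+1}(0,\e),\qquad
\varphi_J(1,\e)=1 .
\]
Each $\la_\nu(t,\e)=\la(\varphi_\nu(t,\e),\e)$ is $\C^{p+1}$ for $0<t<1$, and
$\p_t^j\la_\nu$ is bounded for $j\le p+1$.

We claim that, as $\e\to0$,
\begin{equation}\label{mixed}
\CL^i\p_t^j\la_\nu\to0\quad\text{uniformly in } t,\quad
\text{for } i\ge1,\ i+j\le p+1 .
\end{equation}
We use induction on $i$. Put $w=\CL^{i-1}\p_t^j\la_\nu$, so that $w$ and
$\p_tw$ are bounded for small $\e$. If \eqref{mixed} fails, there is a
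semialgebraic curve $t(\e)\in(0,1)$ along which $|\CL w|$ stays above a
positive constant. But along this curve
\[
\CL w=\e\frac{d}{d\e}\big[w(t(\e),\e)\big]-\e\,t'(\e)\,\p_tw ,
\]
and both terms tend to zero by (A4). This proves \eqref{mixed}. In particular
the derivatives $\CL^i\p_t^j\la_\nu$ with $i+j\le p$ are uniformly Lipschitz in
$t$, so $\la_\nu$ is $\C^p$ up to $t=0$ and $t=1$.

Let $\omega:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near
$1$. Given $0<\mu<1$ and $\e''$, let $\e'=e^{-J/\mu}\e''$ and
$x=\mu\log(\e/\e')$. Put
\[
\tau(\e)=\varphi_\nu\big(\omega(x-\nu+1),\e\big)\quad
\text{for } \nu-1\le x\le\nu ,
\]
with $\tau=0$ for $\e\le\e'$ and $\tau=1$ for $\e\ge\e''$. Then $\ell$ is
$\C^p$. By the chain rule $\CL^i\ell=\CL^i\la_\nu+\CO(\mu)$ for $1\le i\le p$,
uniformly in $\e''$. Choose first $\mu$ and then, using \eqref{mixed}, $\e''$
small enough.
\end{proof}

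\subsection{Construction of the remainder}

We say that a function is \emph{cut in $\CT_K$ over} $[\e',\e'']$ if its zeros
in $\CT_K$ with $\e'\le\e\le\e''$ form two disjoint compact sets, one missing
the level $\e''$ and the other missing the level $\e'$. Then no connected set
of zeros in $\CT_K$ meets both $\{\e\le\e'\}$ and $\{\e\ge\e''\}$.

\begin{proposition}\label{cut}
Let $h$ be $\C^\infty$, let $(a_\e,s)$ be algebraic, and let $p\ge1$ and $K>0$.
Suppose that for each $\eta>0$ there are arbitrarily small $\e$ for which
$B(a_\e,2K\e^s)$ contains no essential well of $h$ of height $\eta\e^p$. Then
for each $\de\in(0,1]$ there is $E\in\CE_p(\de)$ such that $h+E$ is cut in
$\CT_K$ over some interval $[\e',\e'']\subset(0,\de)$.
\end{proposition}

\begin{proof}
Put $\zeta=(z-a_\e)/(2K\e^s)$. On $\CT_{2K}$ the derivatives of $\zeta$ grow at
most like powers of $1/\e$. Fix $N$ such that, for every smooth function $\phi$
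supported in the unit ball, the derivatives of $\phi(\zeta)$ in $(z,\e)$ of
order at most $p$ are $\CO(\e^{1-N})$. The points of $\CT_{2K}$ lie within a
positive power of $\e$ of $(a_0,0)$. So there is a Taylor polynomial $P$ of $h$
at $(a_0,0)$ such that the derivatives of $P-h$ of orders $0,\dots,p$ are
$\CO(\e^{p+N})$ on $\CT_{2K}$. By (W), $P$ satisfies the same hypothesis as $h$.

Let $\eta>0$. By Lemma \ref{l3} we can apply Lemma \ref{l5} to the family
$\Phi_\e=\widehat P_\e$ of \eqref{hat}. Then Lemma \ref{l6} gives a curve
$\ell(\e)=(y_\e,q_\e)$. The zeros $(u,\e)$ of $\Phi_{\e,\ell(\e)}$ with
$\e'\le\e\le\e''$ split according to whether $(u,\tau(\e),\e)$ lies in $Z_0$ or
in $Z_1$. They form two disjoint compact sets, one missing the level $\e''$ and
the other missing the level $\e'$. By compactness this property survives
uniformly small changes of $\ell$. So we may assume that $\ell$ is $\C^\infty$
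on $[\e'/2,2\e'']$, with $|\CL^i\ell|\le2\eta$ for $0\le i\le p$.

Take a smooth $\theta(\e)$ with compact support in $(\e'/2,2\e'')$, equal to
$1$ on $[\e',\e'']$, and with $|\CL^i\theta|\le C_p$ for $i\le p$. Take a
smooth $\kappa$ with compact support in $\{|\zeta|<1\}$, equal to $1$ for
$|\zeta|\le1/2$. Define
\[
E=\theta(\e)\,\e^py_\e+\theta(\e)\,\kappa(\zeta)
\Big(P-h+\e^{p+N}q_\e\big(\zeta,\sqrt{1-|\zeta|^2}\big)\Big).
\]
The derivatives of order at most $p$ of the first term are bounded by
$C'_p\eta$. Those of the second term are $\CO(\e'')$, by the choice of $N$ and
$P$. So $E\in\CE_p(\de)$ if we take first $\eta$ and then $\e''$ small. On
$\CT_K$, for $\e'\le\e\le\e''$, we have
\[
h+E=\e^p\,\Phi_{\e,\ell(\e)}\big(\zeta,\sqrt{1-|\zeta|^2}\big).
\]
Hence $h+E$ is cut in $\CT_K$ over $[\e',\e'']$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TB}$(b)$]
Suppose that (D) fails for $c$. Then Proposition \ref{cut} applies to $h=G_c$,
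with $p=k+1$, for every $K$. Choose inductively a separated sequence
$E_j\in\CE_{k+1}(\de_j)$ such that $G_c+E_j$ is cut in $\CT_j$ over an interval
$I_j\subset(\de_{j+1},\de_j)$. The function $g=G_c+\sum_jE_j$ is a $\C^{k+1}$
completion of $G$, and it equals $G_c+E_j$ over $I_j$. For large $j$, a
connected branch of $g$ would lie in $\CT_j$ and would have points on both
sides of $I_j$. So $g$ has no connected branch.

Now assume (D). Let $g=G+\e^{k+1}R$ be a completion and let $c=R(a_0,0)$. Take
$K$ as in (D), and a Taylor polynomial $P$ of $G_c$ at $(a_0,0)$ with
$P-G_c=o(\e^{k+1})$ on $\CT_K$. By (W) there is $\eta>0$ such that $P$ has an
essential well of height $\eta\e^{k+1}$ in $B(a_\e,K\e^s)$ for all small $\e$.

By (A3), the set $\{(z,\e)\in\CT_K:|P|<\eta\e^{k+1}\}$ is trivial over some
interval $(0,\e_1]$, together with its intersection with $\p\CT_K$. So its part
over this interval has a component $\CW$ whose slices are wells inside the
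balls $B(a_\e,K\e^s)$, and whose slice at $\e_1$ is essential. We may take
$\e_1$ so small that $|g-P|\le\eta\e^{k+1}/2$ on $\CT_K$. Then $g$ does not
vanish on the boundary of $\CW$ in $\R^n\times(0,\e_1]$. By homotopy invariance
it has nonzero degree on every slice of $\CW$.

The zeros of $g$ in $\CW$, together with $(a_0,0)$, form a compact set $Z$ of
zeros of $g$. Suppose that no connected subset of $Z$ joins $(a_0,0)$ to the
level $\e_1$. By (A2), $Z$ has an open and closed subset $Z_1$ which contains
its points at the level $\e_1$ and does not contain $(a_0,0)$. The degree of
$g(\cdot,\e)$ around the slice of $Z_1$ does not depend on $\e$. It is nonzero
at $\e_1$, while the slice is empty for small $\e$. This contradiction shows
that $g$ has a connected branch.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
The condition is sufficient by Theorem \ref{TB}$(b)$. Conversely, suppose that
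no truncation of $g$ satisfies (D). Then $g$ satisfies the hypothesis of
Proposition \ref{cut} for all $p$ and $K$. Indeed, if it failed for some $p$
and $K$, the truncation $G$ of order $k=p$ would satisfy (D) by (W), because
$G_c-g=\CO(\e^{p+1})$.

Choose $E_j\in\CE_j(\de_j)$, separated as before, such that $g+E_j$ is cut in
$\CT_j$ over an interval contained in $(\de_{j+1},\de_j)$. The sum $\sum_jE_j$
converges in every $\C^p$ norm and vanishes to infinite order at $\e=0$. The
function $g+\sum_jE_j$ has no connected branch.
\end{proof}

\section{Proof of Corollary \ref{c2} and Theorem \ref{TC}}\label{pC}

\begin{proof}[Proof of Corollary \ref{c2}]
The map $(\al,\e)\mapsto(\al,\ov\be(\al,\e),\e)$ is a homeomorphism from the
zeros of $f$ onto the zeros of $g$ near $\CZ$. It preserves simplicity, by the
Schur complement formula, and $\ov\be=\be+\CO(\e)$. The function $f$ is a
$\C^{k+1}$ completion of $\CF^k$. Conversely, let $\wt f$ be any $\C^{k+1}$
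completion of $\CF^k$, and let $\kappa$ be a cutoff function supported in $V$.
Then
\[
g+\big(\kappa(\pi z)(\wt f-f)(\pi z,\e),\,0\big)
\]
is a $\C^{k+1}$ completion of $G$, and its reduced function equals $\wt f$
where $\kappa=1$. Also, the $f_i$ are $\C^\infty$ if the $g_i$ are. So $(a)$
and $(b)$ follow from Theorems \ref{TA} and \ref{TB} applied to $\CF^k$.

For $(c)$, fix $M$ such that $|f-\CF^k|\le M\e^{k+1}/2$ on a compact
neighborhood of the closure of $\{a_\e\}$. Let $\rho\le M\e^{k+1}$ be maximal
such that $\CF^k(\cdot,\e)$ has a $\C^1$ right inverse $\psi_\e$ on $B(0,\rho)$
with $\psi_\e(0)=a_\e$. By hypothesis $\psi_\e$ has Lipschitz constant
$1/(P_0\e^l)$. So it stays within $M\e^{k+1-l}/P_0$ of $a_\e$ and extends to
the closed ball. If $\rho<M\e^{k+1}$, the Inverse Function Theorem would extend
it further. Hence $\rho=M\e^{k+1}$, and the image of $\psi_\e$ is the component
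of the statement.

By \eqref{dz} and $l\le k$, the map $y\mapsto-(f-\CF^k)(\psi_\e(y),\e)$ is a
contraction for small $\e$. As in Lemma \ref{l1}, $f$ has exactly one zero in
the component. This zero is simple, and it is continuous in $\e$ if $a_\e$ is.

Finally assume \eqref{iv} with $2l<k+r+1$. As $l$ is an integer and $r\le k$,
we have $l\le k$. The functions $f_i$ with $i<k$ are $\C^2$, and $f_k$ is
$\C^1$. So on $B(a_\e,4M\e^{k+1-l}/P_0)$ the matrix $\p_\al\CF^k$ differs from
its value at $a_\e$ by
\[
\CO(\e^{r+k+1-l})+o(\e^k)=o(\e^l).
\]
Therefore the inequality holds with $P_0/2$ on this ball, and
$|\CF^k|\ge2M\e^{k+1}$ on its boundary. Thus the ball contains the component.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TC}]
The displacement function of a completion of \eqref{ode} is a $\C^{k+1}$
completion of $G$ on any open set with compact closure in $\Omega$. This gives
all the sufficiency statements. For the converses it is enough to realize a
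given $\C^{k+1}$ completion $\wt g$ of $G$, near a given point $(z^*,0)$, as
the displacement function of a completion of \eqref{ode}.

Using a cutoff, we may assume that $\wt g=x(T,z,\e)-z$ outside a small ball
centered at $z^*$. For small $|\e|$ define $\Theta(z,\e)$ by
$x(T,\Theta,\e)=z+\wt g(z,\e)$. Then $\Theta$ is $\C^{k+1}$,
$\Theta=z+\CO(\e^{k+1})$, and $\Theta=z$ outside the ball. Let $\omega(t)$ be
smooth, equal to $0$ near $t=0$ and to $1$ near $t=T$. Put
\[
X(t,z,\e)=(1-\omega(t))\,x(t,z,\e)+\omega(t)\,x(t,\Theta(z,\e),\e).
\]
Both $X$ and $\p_tX$ are $\C^{k+1}$, because $\p_tx=F(t,x,\e)$. The map
$X(t,\cdot,\e)$ is a compactly supported and $\C^1$-small perturbation of the
diffeomorphism $x(t,\cdot,\e)$. So it is a diffeomorphism with the same image.

Define $\wt F(t,X,\e)=\p_tX$ on this image, and $\wt F=F$ elsewhere. Then
$\wt F$ is $\C^{k+1}$ and $\wt F-F=\CO(\e^{k+1})$. Moreover $\wt F=F$ for $t$
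near $0$ and near $T$, so $\wt F$ extends $T$-periodically. Its displacement
function is $X(T,z,\e)-z=\wt g(z,\e)$.
\end{proof}

\section{Examples}\label{ex}

\subsection{The range of the exponent $l$}

Let $1\le r\le l\le k$, and for $(\al,b)\in\R^2$ let
\[
g(\al,b,\e)=\big(\e^r\al^2+\e^l\al+\e^{k+1},\ b\big).
\]
Here $\CF^k=\e^r\al^2+\e^l\al$, and $a_\e=0$ satisfies \eqref{iv}. The
discriminant of the first component is $\e^{2l}-4\e^{k+r+1}$. So $g$ has no
zeros for $0<\e<1$ when $l\ge(k+r+1)/2$. The case $(k,r,l)=(2,1,2)$ satisfies
all the hypotheses of \cite[Theorem A]{CLN}, which therefore needs the strict
inequality.

The same is true of \cite[Theorem B]{CLN}. The system
\[
x'=\e x^2+\e^2x+\e^3,\qquad y'=y
\]
has $f_1=T\al^2$ and $f_2=T\al+T^2\al^3$, so \eqref{iv} holds with $a_\e=0$ and
$l=2$. But $x'>0$ for $\e>0$, and there are no periodic solutions.

On the other hand, $\CF^k=\e^r\al^3+\e^l\al$ satisfies the hypothesis of
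Corollary \ref{c2}$(c)$ for every $l\le k$. Thus for $(k+r+1)/2\le l\le k$ both
behaviors occur, and the numbers $k,r,l$ alone cannot decide between them.

\subsection{Zeros of total degree zero}

Identify the target $\R^2$ with $\mathbb C$. For $z=(x,y)$ put $w=x+iy^2$ and,
for an integer $j\ge1$,
\[
G(z,\e)=\e w^2-i\e^{j+1}w=\e^{2j+1}(\omega^2-i\omega),\qquad \omega=w/\e^j .
\]
This function has the following two properties.

\smallskip

$(i)$ \emph{If $U$ is open and bounded and $|G|>\e^{2j+1}/4$ on $\p U$, then
$d_B(G,U,0)=0$.} Indeed, the zeros $(0,0)$ and $(0,\pm\e^{j/2})$ lie on a
segment on which $|G|\le\e^{2j+1}/4$. So $U$ contains all of them or none.
Their total degree is zero, because $G$ is even in $y$.

\smallskip

$(ii)$ \emph{For each $\gamma\in\mathbb C$ there is an open set $U$, on which
$|\omega|\le2+|\gamma|^{1/2}$, such that $G+\e^{2j+1}\gamma$ has nonzero degree
on $U$ and norm at least $\e^{2j+1}/64$ on $\p U$.} Indeed, the roots of
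$\omega^2-i\omega+\gamma$ have sum $i$, so one of them has imaginary part at
least $1/2$. One of the circles of radii $1/8$ and $3/8$ around it stays at
distance at least $1/8$ from both roots. The corresponding disc lies in the
upper half plane. Let $U$ be its preimage in $\{y>0\}$.

\smallskip

Take first $j=1$ and $k=2$. By $(i)$, comparison with the degree of $G$, as in
\cite[Lemma 4]{CLN}, gives nothing once the bound on $R$ exceeds $1/4$. By
$(ii)$ and (W), condition (D) holds with $a_\e=0$ and $s=1/2$. So every
completion has a connected branch.

Take now $j=5$, $k=9$, $a_\e=0$ and $s=9/4$. By $(i)$, condition (D) fails for
$c=0$. Let $g$ be any $\C^{10}$ completion, and put
$\gamma=\e^{-11}g(0,\e)=\CO(1/\e)$. On the set $U$ of $(ii)$ we have
$|z|=\CO(\e^{9/4})$. So \eqref{dz} gives
\[
g-G-\e^{11}\gamma=o(\e^9|z|)=o(\e^{11}),
\]
and $g(\cdot,\e)$ has a zero in $U$ for all small $\e$. Thus no $\C^{k+1}$
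remainder removes the zeros. By Theorem \ref{TB}$(b)$, some $\C^{k+1}$
remainder nevertheless leaves no connected branch.

\section*{Appendix: Basic results on the degree and on semialgebraic sets}

Besides the standard properties of the Brouwer degree, we use the following two
topological facts.

\begin{itemize}
\item[(A1)] (Hopf) Let $A\subset\s^n$ be closed, and let $\Phi:\s^n\to\R^n$ be
continuous and without zeros on $A$. If $\Phi$ has degree zero on each
component of $\s^n\setminus A$, then $\Phi|_A$ has a continuous extension to
$\s^n$ without zeros. This is the extension theorem of \cite[Chapter 5]{Hi},
applied in each component to a compact connected submanifold which contains the
zeros in its interior.

\item[(A2)] (\cite[Chapter I]{Wh}) Let $A_0$ and $A_1$ be closed subsets of a
compact metric space $Z$. If no connected subset of $Z$ meets both, then $Z$ is
the disjoint union of compact sets $Z_0\supset A_0$ and $Z_1\supset A_1$.
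\end{itemize}

For semialgebraic dimension, choice and cell decomposition see \cite{BCR}. We
also need the following results.

\begin{itemize}
\item[(A3)] (Hardt triviality and triangulation, \cite[Chapter 9]{BCR}) A
semialgebraic subset of $\R^N\times(0,\infty)$ is semialgebraically
homeomorphic, over some interval $(0,\e_*)$, to the product of a fiber with
that interval. A compact semialgebraic set has a semialgebraic triangulation.
Both can be chosen compatible with finitely many semialgebraic subsets.

\item[(A4)] A bounded semialgebraic function $v(\e)$ has a convergent Puiseux
expansion at $0^+$ with nonnegative exponents. In particular $\e v'(\e)\to0$.

\item[(A5)] (Yomdin--Gromov) Let $\la:(0,1)\times(0,\e_*)\to\R^d$ be bounded
and semialgebraic, and let $p\ge1$. After reducing $\e_*$, there are finitely
many semialgebraic maps $\varphi:(0,1)\times(0,\e_*)\to(0,1)$ with the
following properties. For each $\e$ their images cover $(0,1)$. The maps
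$\varphi(\cdot,\e)$ and $\la(\varphi(\cdot,\e),\e)$ are $\C^p$, and their
derivatives of order at most $p$ are bounded independently of $\e$. This is the
reparametrization theorem of \cite{PW} (see also \cite[Theorem 4.2]{BD}),
applied over the real closed field of germs of semialgebraic functions at
$0^+$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BK} K. Bekka and S. Koike, \emph{Characterisations of V-sufficiency
and $C^0$-sufficiency of relative jets}, arXiv:1703.07069.

\bibitem{BeK} G. Belitskii and D. Kerner, \emph{A strong version of implicit
function theorem}, arXiv:1311.0088.

\bibitem{BD} N. Bhardwaj and L. van den Dries, \emph{On the Pila--Wilkie
theorem}, arXiv:2010.14046.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic
Geometry}, Springer, 1998.

\bibitem{Br} R. Brauer, \emph{On algebras which are connected with the
semisimple continuous groups}, Ann. of Math. 38 (1937), 857--872.

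\bibitem{BFL} A. Buic\u a, J.-P. Fran\c coise and J. Llibre, \emph{Periodic
solutions of nonlinear periodic differential systems with a small parameter},
Commun. Pure Appl. Anal. 6 (2007), 103--111.

\bibitem{CLN} M. R. C\^andido, J. Llibre and D. D. Novaes, \emph{Persistence of
periodic solutions for higher order perturbed differential systems via
Lyapunov--Schmidt reduction}, Nonlinearity 30 (2017), 3560--3586. Statements
are quoted from arXiv:1611.04807.

\bibitem{CN} M. R. C\^andido and D. D. Novaes, \emph{On the stability of smooth
branches of periodic solutions for higher order perturbed differential
equations}, arXiv:2212.11812.

\bibitem{FK} P. Franek and M. Kr\v c\'al, \emph{Robust satisfiability of
systems of equations}, arXiv:1402.0858.

\bibitem{FRZ} P. Franek, S. Ratschan and P. Zgliczy\'nski,
\emph{Quasi-decidability of a fragment of the first-order theory of real
numbers}, arXiv:1309.6280.

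\bibitem{GLWZ} J. Gin\'e, J. Llibre, K. Wu and X. Zhang, \emph{Averaging
methods of arbitrary order, periodic solutions and integrability}, J.
Differential Equations 260 (2016), 4130--4156.

\bibitem{Hi} M. W. Hirsch, \emph{Differential Topology}, Springer, 1976.

\bibitem{Iz} J. Ize, \emph{Necessary and sufficient conditions for
multiparameter bifurcation}, Rocky Mountain J. Math. 18 (1988), 305--337.

\bibitem{Ku} T.-C. Kuo, \emph{Characterizations of $v$-sufficiency of jets},
Topology 11 (1972), 115--131.

\bibitem{LS} J. Leray and J. Schauder, \emph{Topologie et \'equations
fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. 51 (1934), 45--78.

\bibitem{LNT} J. Llibre, D. D. Novaes and M. A. Teixeira, \emph{Higher order
averaging theory for finding periodic solutions via Brouwer degree},
Nonlinearity 27 (2014), 563--583.

\bibitem{NS} D. D. Novaes and F. B. G. Silva, \emph{Higher order analysis on
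the existence of periodic solutions in continuous differential equations via
degree theory}, arXiv:2006.10799.

\bibitem{Pe} P. C. C. R. Pereira, \emph{Bifurcations in near-identity families
of maps}, arXiv:2612.11661.

\bibitem{PJN} P. C. C. R. Pereira, M. R. Jeffrey and D. D. Novaes,
\emph{Averaging theory and catastrophes}, arXiv:2409.11054.

\bibitem{PW} J. Pila and A. J. Wilkie, \emph{The rational points of a definable
set}, Duke Math. J. 133 (2006), 591--616.

\bibitem{St} M. Stiefenhofer, \emph{Fine resolution of $k$-transversal cones},
arXiv:2004.08615.

\bibitem{Wh} G. T. Whyburn, \emph{Topological Analysis}, Princeton University
Press, 1958.

\end{thebibliography}

\end{document}
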